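\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\comp}{\mathbin{\#}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}[1]{#1\textup{-}\mathbf{cat}}

\begin{document}

\title{Nerves of omega-categories without additional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when strict $n$-categories can be described as multisimplicial or cellular sets with no additional structure. They form a full reflective subcategory of the $k$-fold simplicial sets if and only if $k\geq\min(n,3)$. Thus three simplicial directions are enough even for omega-categories, while no choice of shapes makes one direction enough for $2$-categories. They form a full reflective subcategory of the presheaves on Joyal's category $\Theta_k$ if and only if $k\geq n$, and for $k=n$ the cellular nerve is the only such embedding up to duality.
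\end{abstract}

\maketitle

\section{Introduction} \label{S1}

A category can be identified with its nerve, which is a simplicial set having certain properties. Street's nerve of a strict $\omega$-category~\cite{Street} does not give a full embedding, and the simplicial descriptions of $\omega$-categories therefore add something to it. Verity~\cite{Verity} adds thin elements, and Steiner~\cite{Steiner13} adds wedge operations. The cubical description of Al-Agl, Brown and Steiner~\cite{ABS} also uses operations. The alternative is to enlarge the indexing category: one describes $n$-categories as $n$-fold simplicial sets, or as presheaves on Joyal's category~$\Theta_n$, as in Berger's nerve theorem~\cite{Berger02}. For weak higher categories, Gepner and Heine~\cite{GH} use the full subcategory of orientals. The failure of Street's nerve does not show that these additions are necessary, because other shapes might do better than the orientals. Here we settle the question for all possible shapes.

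By a \emph{nerve functor} for $n$-categories on a small category~$\A$ we mean a fully faithful right adjoint from strict $n$-categories to presheaves of sets on~$\A$. We prove the following results for $0\leq n\leq\omega$.

(1) There is a nerve functor on~$\Delta^k$ if and only if $k\geq\min(n,3)$ (Theorem~\ref{T10.1}). In particular, $\omega$-categories can be identified with certain trisimplicial sets, with no thin elements and no operations. There is no such description of $2$-categories by simplicial sets, or of $3$-categories by bisimplicial sets.

(2) There is a nerve functor on~$\Theta_k$ if and only if $k\geq n$. When $k=n$, every nerve functor is Berger's nerve composed with a duality (Theorem~\ref{T10.2}).

The lower bounds and the uniqueness statement also hold for weak higher categories in the form of Segal $\Theta_n$-spaces without a completeness condition (Theorem~\ref{T10.3}).

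The closest earlier results known to us are the computations of autoequivalences by To\"en~\cite{Toen}, by Barwick and Schommer-Pries~\cite{BSP}, and by Ara, Groth and Guti\'errez~\cite{AGG}, which show that the only symmetries of higher category theory are the dualities. In~(2) we assume nothing about the image of the embedding or about the shapes that represent it. The construction for~(1) encodes an algebraic structure by two unary operations, an idea which comes from the theory of full embeddings~\cite{PT}.

The negative results are proved by linearisation. As in Steiner's work~\cite{Steiner04,Steiner13}, we compare $\omega$-categories with chain complexes, but we apply the comparison to unknown shapes. Fullness forces the cochains on these shapes to form indecomposable presheaves of vector spaces. On~$\Theta_k$ the cochains of the usual shapes split off, so they must be everything. On $\Delta\times\Delta$ the indecomposable objects are squares and zigzags; this leaves four configurations, and each of them admits a map of nerves which is not induced by a functor.

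Section~\ref{S2} contains the definitions, and Section~\ref{S3} contains the linearisation. We treat~$\Theta_k$ in Sections \ref{S4} and~\ref{S5}, and $\Delta\times\Delta$ in Sections \ref{S6} and~\ref{S7}. The trisimplicial nerve is built in Sections \ref{S8} and~\ref{S9}, which do not depend on Sections \ref{S3}--\ref{S7}. The main theorems are assembled in Section~\ref{S10}.

\section{Nerve functors} \label{S2}

Our $n$-categories are strict, with $0\leq n\leq\omega$, and their morphisms are called functors. As in~\cite{Steiner13}, we write $d_q^-u$ and $d_q^+u$ for the $q$-dimensional source and target of a cell~$u$, and $u\comp_q v$ is defined when $d_q^+u=d_q^-v$. For $m\leq n$ the inclusion of $\Cat{m}$ in $\Cat{n}$ has both adjoints. The right adjoint~$\iota_m$ discards the non-identity cells of dimension greater than~$m$. A \emph{duality} is an automorphism of $\Cat{n}$ which reverses the cells in a given set of positive dimensions.

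\begin{definition} \label{D2.1}
Given $\omega$-categories $K_1,\ldots,K_p$, let $[p](K_1,\ldots,K_p)$ be the $\omega$-category with objects $0,\ldots,p$ in which the hom from $a$ to~$b$ is $K_{a+1}\times\ldots\times K_b$ for $a\leq b$ and is empty for $a>b$. The \emph{suspension} of~$K$ is $\Sigma K=[1](K)$.

Let $\Theta_0$ consist of the terminal $\omega$-category~$G_0$. Let $\Theta_{k+1}$ be the full subcategory of $\Cat{\omega}$ with objects $[p](\theta_1,\ldots,\theta_p)$, where $p\geq0$ and $\theta_i\in\Theta_k$, and let $\Theta_\omega$ be the union. The objects of~$\Theta_\omega$ are the \emph{simple} $\omega$-categories.
\end{definition}

Thus $\Theta_1=\Delta$. The \emph{globe} $G_j=\Sigma^jG_0$ is free on one $j$-cell, its \emph{top cell}. The source and target inclusions $s,t\colon G_j\to G_{j+1}$ have a common retraction.

\begin{definition} \label{D2.2}
A \emph{nerve functor} for $n$-categories on a small category~$\A$ is a fully faithful functor~$N$, from $\Cat{n}$ to presheaves of sets on~$\A$, which has a left adjoint~$L$. Its \emph{shapes} are the images~$A^r$ under~$L$ of the representable presheaves, so that
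$$(NC)_r=\Hom(A^r,C)\quad(r\in\A).$$
A morphism $g\colon r\to r'$ induces a functor $A^g\colon A^r\to A^{r'}$.
\end{definition}

Equivalently, $r\mapsto A^r$ is a dense functor from~$\A$ to $\Cat{n}$. The following examples are known; see \cite{Berger02,Berger07} for the first and~\cite{BSP} for the second.

\begin{theorem} \label{T2.3}
The inclusion of~$\Theta_n$ in $\Cat{n}$ defines a nerve functor, the \emph{cellular nerve}, whose image consists of the presheaves satisfying the Segal conditions. The shapes $[p]([q],\ldots,[q])$ define a nerve functor for $2$-categories on $\Delta\times\Delta$.
\end{theorem}

We will need three formal properties.

\begin{proposition} \label{P2.4}
\textup{(1)} A nerve functor for $n$-categories restricts to a nerve functor for $m$-categories when $m\leq n$.

\textup{(2)} A nerve functor on~$\Delta^k$ yields one on~$\Delta^{k+1}$.

\textup{(3)} If $r$~is terminal in~$\A$, then $A^r$~is terminal.
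\end{proposition}

\begin{proof}
For (1) and~(2) we compose with a fully faithful right adjoint, namely the inclusion of $\Cat{m}$, or pull-back along a projection $\Delta^{k+1}\to\Delta^k$. In~(3) the presheaf $NG_0$ is terminal, hence represented by~$r$, so $A^r\cong LNG_0\cong G_0$.
\end{proof}

\section{The cochains of a nerve functor} \label{S3}

In this section we attach indecomposable presheaves of vector spaces to an arbitrary nerve functor. Chain complexes are rational and are concentrated in degrees from $0$ to~$n$.

A chain complex~$M$ determines an $n$-category $\nu M$. Its $p$-cells are the families of elements $x_i^-,x_i^+\in M_i$ which vanish for $i>p$ and satisfy
$$x_i^+-x_i^-=\partial x_{i+1}^-=\partial x_{i+1}^+\quad(i\geq0).$$
Composition is given by $x\comp_q y=x-d_q^+x+y$. The functor~$\nu$ identifies chain maps with the functors which are linear on cells~\cite{Bourn}. It has a left adjoint~$\lambda$, where $\lambda_jC$ is spanned by the classes~$[u]$ of the $j$-cells subject to the relations $[u\comp_q v]=[u]+[v]$, and where $\partial[u]=[d_{j-1}^+u]-[d_{j-1}^-u]$. Identities have class zero, and $\lambda_0C$ has the objects as a basis. This is the adjunction of~\cite{Steiner04}, with rational coefficients and without augmentations or distinguished submonoids. We write~$f_*$ for~$\lambda f$.

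If $M_0=0$ then $\comp_0$ is addition in~$\nu M$. Consequently,
\begin{equation} \label{E3.1}
\text{if $M_0=M_0'=0$ then every functor $\nu M\to\nu M'$ is linear.}
\end{equation}

A \emph{$j$-cochain} on~$C$ is a linear functional on~$\lambda_jC$. Let $Z(j)$ be the complex with~$\Q$ in degree~$j$. For $j<n$, let $E(j)$ be the complex with~$\Q$ in degrees $j+1$ and~$j$ and with the identity as boundary. Functors $C\to\nu E(j)$ correspond to $j$-cochains, and functors $C\to\nu Z(j)$ correspond to $j$-cocycles.

\begin{notation} \label{N3.1}
Given a nerve functor~$N$, let $\Lambda_j^r=\lambda_jA^r$ and let
$$Y_j=N\nu E(j)\quad(j<n),\qquad Z_j=N\nu Z(j).$$
Thus $(Y_j)_r$ and $(Z_j)_r$ are the spaces of $j$-cochains and $j$-cocycles on~$A^r$. For $j\geq1$ let $B_j\subset Z_j$ be the presheaf of coboundaries, so that
$$B_j\cong Y_{j-1}/Z_{j-1}.$$
\end{notation}

A $j$-cocycle~$\phi$ on~$C$ gives a map $NC\to Z_j$, namely $x\mapsto\phi x_*$, and this map takes values in~$B_j$ if $\phi$~is a coboundary. In the same way a $j$-cochain gives a map $NC\to Y_j$. Since $N$~is full, every map of presheaves of sets $NC\to Y_j$ arises from a cochain.

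\begin{proposition} \label{P3.2}
Let $N$ be a nerve functor for $n$-categories.

\textup{(1)} For each finite $j\leq n$ there are a functor $x\colon A^r\to G_j$ and a $j$-cell~$u$ of~$A^r$ such that $x(u)$ is the top cell.

\textup{(2)} The presheaves of vector spaces $Y_j$, $Z_j$ and~$B_j$ are non-zero and indecomposable, whenever they are defined.

\textup{(3)} For $1\leq j<n$, every endomorphism of~$Y_j$ as a presheaf of sets is linear.
\end{proposition}

\begin{proof}
The coefficient of the top cell is a non-zero cocycle on~$G_j$, and it is a coboundary if $j\geq1$. Since $N$~is faithful, the induced map $NG_j\to Z_j$ is non-zero. This proves~(1), and it shows that the presheaves in~(2) are non-zero.

Since $N$~is fully faithful and preserves products, the linear maps $N\nu M\to N\nu M'$ correspond to the chain maps $M\to M'$. The spaces of linear maps $Y_j\to Y_j$, $Z_j\to Z_j$ and $Y_{j-1}\to Z_j$ are therefore one-dimensional. The space of linear endomorphisms of~$B_j$ embeds in the last of these, because $B_j$~is a quotient of~$Y_{j-1}$ and a subobject of~$Z_j$. In each case all linear endomorphisms are scalars, which proves~(2).

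Statement~(3) follows from~\eqref{E3.1} and the fullness of~$N$.
\end{proof}

\section{The chain groups of cellular shapes} \label{S4}

We now take $\A=\Theta_k$. We will show, one dimension at a time, that $A^\theta$~is a dual of~$\theta$. This section gives the linear part of the inductive step.

Let $\epsilon$ be the $j$-cochain on~$G_{j+1}$ which takes the value~$1$ on the target of the top cell and~$0$ on its source.

\begin{lemma} \label{L4.1}
Let $\theta$ be simple and let $j\geq0$. Then $\lambda_j\theta$ has a basis, partitioned into non-empty sequences $(a_0,\ldots,a_m)$ called \emph{blocks}, with the following properties.

\textup{(1)} The differences $a_i-a_{i-1}$ within blocks span $\partial\lambda_{j+1}\theta$.

\textup{(2)} The functors $g\colon\theta\to G_{j+1}$ which do not factor through~$s$ correspond bijectively to the basis elements. If $g$~corresponds to~$a_i$, then $\epsilon g_*$ is~$1$ on $a_i,\ldots,a_m$ and is~$0$ on all other basis elements. This functor factors through~$t$ if $i=0$, and its image contains the top cell if $i>0$.
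\end{lemma}

\begin{proof}
Write $\theta=[p](\theta_1,\ldots,\theta_p)$. For $j=0$ there is a single block, consisting of the objects, and the functors $\theta\to G_1$ are the order-preserving maps $[p]\to[1]$.

Suppose that $j>0$. Since $\theta$~is obtained by joining the suspensions $\Sigma\theta_i$ end to end, we have $\lambda_j\theta=\bigoplus_i\lambda_{j-1}\theta_i$. A functor $\theta\to G_{j+1}=\Sigma G_j$ is either constant, in which case it factors through~$s$, or is given by an index~$i$ and a functor $\theta_i\to G_j$. The statements now follow by induction on~$j$.
\end{proof}

This has three consequences.

(a) The cochains $\epsilon g_*$, for the functors $g\colon\theta\to G_{j+1}$ not factoring through~$s$, form a basis for the $j$-cochains on~$\theta$.

(b) The maps $g_*\colon\lambda_j\theta\to\lambda_jG_j=\Q$, for the functors $g\colon\theta\to G_j$ whose images contain the top cell, form a basis for the $j$-cocycles on~$\theta$. Indeed they are the indicator functions of the blocks.

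(c) A functor $\theta\to G_{j+1}$ which misses the top cell factors through $s$ or~$t$.

\begin{definition} \label{D4.2}
Let $N$ be a nerve functor for $n$-categories on~$\Theta_k$, and let $j\leq\min(n,k)$ be finite. We call~$N$ \emph{standard in dimension~$j$} if there are bijections
$$\Hom(\theta,\tau)\cong\Hom(A^\theta,\tau),$$
natural in $\theta\in\Theta_k$ and in $\tau\in\Theta_j$.
\end{definition}

Every such nerve functor is standard in dimension~$0$. Suppose that $N$~is standard in dimension~$j$. For $\tau\in\Theta_j$ the presheaf~$N\tau$ is represented by~$\tau$, so there are natural isomorphisms $A^\tau\cong LN\tau\cong\tau$. We use them to identify $A^\tau$ with~$\tau$; the bijections then take $g$ to~$A^g$.

By Theorem~\ref{T2.3}, $\iota_j\theta$ is the colimit of the objects $\tau\in\Theta_j$ over~$\theta$. The functors $\tau=A^\tau\to A^\theta$ therefore assemble into a functor
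$$\beta\colon\iota_j\theta\to A^\theta,$$
which is natural in~$\theta$ and is the identity for $\theta\in\Theta_j$. If $g\colon\theta\to\tau$ with $\tau\in\Theta_j$, then $A^g\beta$ is the restriction of~$g$ to~$\iota_j\theta$, and this restriction determines~$g$. Hence
\begin{equation} \label{E4.1}
\text{a functor $x\colon A^\theta\to\tau$ with $\tau\in\Theta_j$ is determined by~$x\beta$.}
\end{equation}

\begin{proposition} \label{P4.3}
If $N$~is standard in dimension~$j$ and $j<\min(n,k)$, then $\beta$~induces isomorphisms $b\colon\lambda_j\theta\to\Lambda_j^\theta$ for all $\theta\in\Theta_k$.
\end{proposition}

\begin{proof}
Regard $U(\theta)=\lambda_j\theta$ and $V(\theta)=\Lambda_j^\theta$ as covariant functors on~$\Theta_k$. The functor~$V$ is indecomposable, because its dual is~$Y_j$. We first show that $b$~is injective at~$G_{j+1}$.

Suppose not. The space $U(G_{j+1})$ has the source and target of the top cell as a basis, and $b$~is an isomorphism at~$G_j$. Using the retraction $G_{j+1}\to G_j$, we see that the kernel is spanned by the boundary of the top cell. By naturality, $b$~factors through the non-zero functor $\bar U(\theta)=\lambda_j\theta/\partial\lambda_{j+1}\theta$. Identify $V(G_j)$ and $\bar U(G_j)$ with~$\Q$. There is a unique linear map $R\colon V(\theta)\to\bar U(\theta)$ such that
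$$\bar U(g)R=V(g)\quad\text{for all $g\colon\theta\to G_j$.}$$
Indeed, by~(b) the equations for those~$g$ which reach the top cell define~$R$; by~(c) any other~$g$ factors through~$G_{j-1}$, and then both sides vanish. The equations show that $R$~is natural and is a retraction for $\bar U\to V$. Since $V$~is indecomposable, $R$~is an isomorphism. But each $V(g)$ vanishes on $\partial\Lambda_{j+1}^\theta$, because $A^{G_j}=G_j$ is a $j$-category. Therefore $\partial\Lambda_{j+1}^\theta=0$ for all~$\theta$. This says that $B_{j+1}=0$, contrary to Proposition~\ref{P3.2}.

We can now choose a functional~$y$ on $V(G_{j+1})$ with $yb=\epsilon$. Then $yV(s)=0$, since $b$~is an isomorphism at~$G_j$. By~(a) there is a unique linear map $R\colon V(\theta)\to U(\theta)$ such that
$$\epsilon U(g)R=yV(g)\quad\text{for all $g\colon\theta\to G_{j+1}$;}$$
both sides vanish when $g$~factors through~$s$. Again $R$~is natural and $Rb=\id$, and the indecomposability of~$V$ makes~$b$ an isomorphism.
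\end{proof}

\section{The uniqueness of the cellular nerve} \label{S5}

To finish the inductive step we identify the nerve of a globe, and then pass to the other simple $\omega$-categories by means of limits.

\begin{lemma} \label{L5.1}
For finite~$m$, every object of~$\Theta_m$ can be obtained from~$G_m$ by iterated finite limits.
\end{lemma}

\begin{proof}
Let $\mathcal{L}_m$ be the class of $m$-categories so obtained. It is closed under retracts, so it contains $G_0,\ldots,G_m$. We use induction on~$m$, the case $m=0$ being trivial.

For $m\geq1$ the class contains $[1]=G_1$. It also contains~$[p]$, which is the subobject of~$[1]^p$ defined by the equations $\min(x_i,x_{i+1})=x_{i+1}$. Suspension takes finite limits to finite limits over~$[1]$, so $\Sigma\mathcal{L}_{m-1}\subset\mathcal{L}_m$. Finally, $[p](\theta_1,\ldots,\theta_p)$ is the pull-back of
$$\Sigma\theta_1\times\ldots\times\Sigma\theta_p\to[1]^p$$
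along the inclusion of~$[p]$.
\end{proof}

\begin{proposition} \label{P5.2}
Suppose that $N$~is standard in dimension~$j$ and that $j<\min(n,k)$. Then either~$N$, or its composite with the duality reversing the $(j+1)$-cells, is standard in dimension $j+1$. The new bijections extend the old ones.
\end{proposition}

\begin{proof}
Write $G=G_{j+1}$, and let $c^-$ and~$c^+$ be the source and target of its top cell. A cell of~$G$ of dimension greater than~$j$ is determined by its $j$-dimensional source and target. Hence a functor $\iota_j\theta\to G$ has at most one extension to~$\theta$. It has an extension unless it takes the source and target of some $(j+1)$-cell to $c^+$ and~$c^-$ respectively.

\emph{Step 1. A functor $x\colon A^\theta\to G$ is determined by~$x\beta$.} By~\eqref{E4.1}, $x\beta$ determines the composite of~$x$ with the retraction $G\to G_j$. This determines~$x$ on cells of dimension less than~$j$. It also determines $x(u)$ for a $j$-cell~$u$, except for a possible choice between $c^-$ and~$c^+$. That choice is decided by $\epsilon x_*[u]$, which is determined by~$x\beta$ because of Proposition~\ref{P4.3}. The values on higher cells are then forced.

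\emph{Step 2. The orientation of the top cell.} Call a functor $e\colon A^G\to G$ \emph{direct} if $e\beta$ fixes $c^-$ and~$c^+$, and \emph{reversed} if $e\beta$ interchanges them. We claim that functors of exactly one of these kinds exist.

By Proposition~\ref{P3.2} there is a functor $x\colon A^\theta\to G$ taking some $(j+1)$-cell~$u$ to the top cell. Suppose that $x\beta$ identifies the source and target of every $(j+1)$-cell of~$\theta$. Then it extends to a functor $\theta\to G$ missing the top cell. By~(c) this extension is $sg$ or~$tg$ for some $g\colon\theta\to G_j$. By Step~1, $x$~is $sA^g$ or $tA^g$, which is impossible. There is therefore a functor $g\colon G\to\theta$ such that $xA^g\beta$ separates $c^-$ from~$c^+$, and $xA^g$ is direct or reversed.

Next, $\partial[u]$ is a non-zero element of $\Lambda_j^\theta\cong\lambda_j\theta$. By~(a) there is a functor $g\colon\theta\to G$ such that the cell $v=A^g(u)$ has $\partial[v]\neq0$. If $e$~is direct then $e_*=b^{-1}$ in degree~$j$, so $e(v)$ has non-zero boundary and is the top cell. Thus $\partial[v]=b([c^+]-[c^-])$. A reversed functor would now take~$v$ to a cell with boundary $[c^-]-[c^+]$, and there is no such cell. This proves the claim.

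Reversing the $(j+1)$-cells of all the shapes leaves~$\beta$ unchanged and interchanges the two kinds. We may therefore assume that there is a direct functor~$e$ and that there is no reversed functor.

\emph{Step 3. Limits.} Call a $(j+1)$-category~$C$ \emph{good} if, for each $\theta\in\Theta_k$, the restriction maps
$$\Hom(A^\theta,C)\to\Hom(\iota_j\theta,C)\leftarrow\Hom(\theta,C)$$
are injective and have the same image.

We show that $G$~is good. The injectivity has already been proved. A functor $g\colon\theta\to G$ has the same restriction as~$eA^g$. Conversely, let $x\colon A^\theta\to G$ be a functor. None of the functors $xA^g$ with $g\colon G\to\theta$ is reversed, so $x\beta$ extends to~$\theta$.

All three hom-sets preserve limits in~$C$, so limits of good objects are good. By Lemma~\ref{L5.1} every object of~$\Theta_{j+1}$ is good, and this gives the required natural bijections. For $\tau\in\Theta_j$ they agree with the old ones, because $A^g\beta$ is the restriction of~$g$.
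\end{proof}

\begin{theorem} \label{T5.3}
Let $N$ be a nerve functor for $n$-categories on~$\Theta_k$. Then $n\leq k$. If $n=k$, then $N$~is isomorphic to the composite of a duality with the cellular nerve.
\end{theorem}

\begin{proof}
Suppose that $k\leq n$, and apply Proposition~\ref{P5.2} repeatedly. The duality used at any stage does not affect the earlier stages, so the process makes sense even for $k=\omega$. After composing~$N$ with a duality, we obtain natural isomorphisms $A^\theta\cong\theta$ for all $\theta\in\Theta_k$. This settles the case $k=n$. If $k<n$ then $N$~takes the inclusion $\iota_kG_{k+1}\to G_{k+1}$ to an isomorphism, which a fully faithful functor cannot do.
\end{proof}

\section{Bisimplicial nerves and zigzags} \label{S6}

In this section and the next, $N$~is assumed to be a nerve functor for $3$-categories on $\Delta\times\Delta$. Here we locate the cells of its shapes. Bidegrees $r=(p,q)$ are ordered componentwise; the first direction is \emph{horizontal} and the second is \emph{vertical}.

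By the Dold--Kan theorem, a bisimplicial vector space~$Y$ is equivalent to its normalisation~$\bar Y$, a first quadrant double complex with commuting differentials $\partial'$ and~$\partial''$. The \emph{support} of~$Y$ is the set of bidegrees~$r'$ with $\bar Y_{r'}\neq0$. The space~$Y_r$ is a direct sum of copies of the spaces~$\bar Y_{r'}$, one for each degeneracy operator from bidegree~$r'$ to bidegree~$r$. In particular, $Y_r\neq0$ if and only if the support has a point $r'\leq r$, and $Y_r=\bar Y_r$ at a minimal point of the support. If the support lies in the row $q=0$, then $Y$~is vertically constant. For a bisimplicial set~$X$, maps $X\to Y$ correspond to maps of double complexes $\overline{\Q X}\to\bar Y$.

The \emph{square} at~$r$ is the double complex with~$\Q$ at $r$, $r+(1,0)$, $r+(0,1)$ and $r+(1,1)$, joined by identity maps. Maps from a double complex~$K$ to this square correspond to functionals on~$K_r$.

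For $l\geq0$, arrange the \emph{upper} points, of total degree $l+1$, and the \emph{lower} points, of total degree~$l$, in the sequence
$$(l+1,0),\ (l,0),\ (l,1),\ (l-1,1),\ \ldots,\ (0,l),\ (0,l+1).$$
A \emph{zigzag} has~$\Q$ at each point of an interval in such a sequence, with consecutive points joined by identity maps. If there is more than one point, then the zigzag determines~$l$.

\begin{lemma} \label{L6.1}
An indecomposable first quadrant double complex~$K$ is isomorphic to a square or a zigzag.
\end{lemma}

\begin{proof}
For bounded double complexes, whose terms may be infinite-dimensional, this is \cite[Theorem~3]{Stelzig} or \cite[Theorem~2.3]{KQ}. It remains to show that $K$~is bounded.

If $\partial'\partial''z\neq0$ for some homogeneous element~$z$, then $z$~generates a square, and a functional taking $\partial'\partial''z$ to~$1$ gives a retraction onto it. Otherwise both differentials vanish on the sum~$I$ of their images. Choose a bigraded complement~$H$ for~$I$. Then $K$~is the direct sum of the bounded subcomplexes $H_{l+1}\oplus I_l$, where the subscripts denote total degrees.
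\end{proof}

\begin{proposition} \label{P6.2}
For $j=1,2$ the double complex~$\bar Y_j$ is a zigzag. Its support is the disjoint union of two non-empty intervals, the supports of $Z_j$ and~$B_{j+1}$.
\end{proposition}

\begin{proof}
Suppose that $\bar Y_j$ is the square at~$r$. Then $(Y_j)_r=\Q$, and no non-zero element of this space is degenerate. The function $a\mapsto a^2$ therefore extends to an endomorphism of the bisimplicial set~$Y_j$. This contradicts Proposition~\ref{P3.2}(3), so $\bar Y_j$~is a zigzag. The remaining statement holds because the subobject~$Z_j$ and the quotient~$B_{j+1}$ are non-zero and indecomposable.
\end{proof}

\begin{proposition} \label{P6.3}
For $j=2,3$ the support of~$B_j$ is a single point~$r_j$. This is an upper point and an end point of the zigzag~$\bar Y_{j-1}$, and its neighbour in that zigzag belongs to the support of~$B_{j-1}$. There is a functor $A^{r_j}\to G_j$ whose image contains the top cell.
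\end{proposition}

\begin{proof}
The coefficient of the top cell gives a non-zero map $c\colon NG_j\to B_j$. Suppose that $x\in(NG_j)_r$ and $c(x)\neq0$. Then $x$~takes some $j$-cell~$u$ of~$A^r$ to the top cell. Since $j\geq2$, the source of the top cell has non-zero boundary in~$\lambda G_j$. The source of~$u$ therefore has non-zero boundary in~$\lambda A^r$, and so $(B_{j-1})_r\neq0$. Thus
\begin{equation} \label{E6.1}
\text{the support of~$B_{j-1}$ has a point $r'\leq r$.}
\end{equation}
Note that this support is contained in that of~$Z_{j-1}$, so it lies in the zigzag~$\bar Y_{j-1}$ and is disjoint from the support of~$B_j$.

Suppose that the interval supporting~$B_j$ has more than one point. Each of its upper points is then joined by an isomorphism to one of its lower points. The non-zero map $\overline{\Q NG_j}\to\bar B_j$ must consequently be non-zero at a lower point~$r$. But the only point $r'\leq r$ in the zigzag is $r$~itself, and this contradicts~\eqref{E6.1}.

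The support is therefore a single point~$r_j$, which is an end point by Proposition~\ref{P6.2}. The map~$c$ is non-zero in bidegree~$r_j$. By~\eqref{E6.1}, $r_j$~is an upper point and its neighbour is in the support of~$B_{j-1}$.
\end{proof}

In particular, $r_2$~is the neighbour of~$r_3$, and it is a lower point of~$\bar Y_2$. Let $r_1$ be the neighbour of~$r_2$ in~$\bar Y_1$.

\begin{proposition} \label{P6.4}
The support of~$B_1$ is contained in $\{(1,0),(0,1),(1,1)\}$, and $r_1$~is $(1,0)$ or $(0,1)$.
\end{proposition}

\begin{proof}
The shape~$A^{(0,0)}$ is terminal, so $(0,0)$ belongs to the supports of $Y_0$ and~$Z_0$ but not to that of~$B_1$. By Lemma~\ref{L6.1}, $\bar Y_0$ is the square at $(0,0)$ or is a zigzag with $l=0$. This gives the first statement.

Suppose that $r_1=(1,1)$. Then $\bar Y_0$~is the square. Counting dimensions, we find that $A^{(1,0)}$ and $A^{(0,1)}$ have two objects each and that $A^{(1,1)}$ has four. The differentials of the square are non-zero, so the two vertices of $A^{(1,0)}$ are distinct, and so are those of~$A^{(0,1)}$. It follows that the objects of~$A^{(1,1)}$ are its four vertices, and that they are separated by the degeneracy functors to $A^{(1,0)}$ and~$A^{(0,1)}$.

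Now $(B_1)_r\neq0$ if and only if $A^r$~has a $1$-cell with distinct ends. There is such a cell in~$A^{(1,1)}$, and hence in $A^{(1,0)}$ or~$A^{(0,1)}$. The support of~$B_1$ therefore has a point of total degree~$1$. This is impossible, because $(1,1)$ is a lower point of~$\bar Y_1$.
\end{proof}

\section{The obstruction in two directions} \label{S7}

After interchanging the directions if necessary, we have $r_1=(1,0)$. There are two possibilities for~$r_2$, and for each of them there are two possibilities for~$r_3$. We will exclude all four cases by means of a single test.

Since $r_2$~is a lower point of~$\bar Y_2$, the space $\Lambda_2^{r_2}$ is one-dimensional, and $\Lambda_2^r=0$ for $r<r_2$. Choose a $2$-cell~$u$ of~$A^{r_2}$ with non-zero class, and write
$$\langle x\rangle=[x(u)]\in\lambda_2C\quad\text{for $x\in(NC)_{r_2}$.}$$
This class is zero when $x$~is degenerate.

\begin{definition} \label{D7.1}
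The \emph{closed direction} is the direction other than that of $r_3-r_2$. A function $h\colon(NC)_{r_2}\to\Q$ is \emph{admissible} if it vanishes on degenerate elements and is a cocycle in the closed direction.
\end{definition}

\begin{lemma} \label{L7.2}
Every admissible function has the form $h(x)=\phi\langle x\rangle$ for a $2$-cochain~$\phi$ on~$C$. If $C=\nu M$ with $M_0=0$, then every admissible function is linear.
\end{lemma}

\begin{proof}
Since $r_3$~is an end point, the points $r_3$ and~$r_2$ support a subcomplex of~$\bar Y_2$. An admissible function~$h$ defines a map from $\overline{\Q NC}$ to this subcomplex: at~$r_2$ we use~$h$, and at~$r_3$ we use its coboundary in the direction $r_3-r_2$. We obtain a map $NC\to Y_2$. It is equal to~$h$ in bidegree~$r_2$, where we identify $(Y_2)_{r_2}$ with~$\Q$ by evaluation at~$u$. By fullness this map comes from a functor $C\to\nu E(2)$, that is, from a $2$-cochain. The last statement follows from~\eqref{E3.1}.
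\end{proof}

\begin{theorem} \label{T7.3}
There is no nerve functor for $3$-categories on $\Delta\times\Delta$.
\end{theorem}

\begin{proof}
In each case we give an admissible function which contradicts Lemma~\ref{L7.2}. We write $c\colon Y_1\to B_2$ for the quotient map, and we note that $(B_2)_{r_2}=\Q$.

\emph{Case 1: $r_2=(2,0)$ and $r_3=(2,1)$.} The closed direction is horizontal. Take $C=\nu Z(1)$, so that $NC=Z_1$. The support of~$Z_1$ meets the row $q=0$ only at $(1,0)$, so this row of~$NC$ is the ordinary nerve of the group~$\Q$. In particular $(NC)_{r_2}=\Q^2$. The function $h(a,a')=aa'$ is a normalised group $2$-cocycle, so it is admissible, but it is not linear.

\emph{Case 2: $r_2=(2,0)$ and $r_3=(3,0)$.} The closed direction is vertical. Take $C=\nu E(1)$, so that $NC=Y_1$. Since $B_2$~is vertically constant, the function $h(y)=c(y)^2$ is admissible. It is not linear.

In the other two cases $r_2=(1,1)$. This is an end point of~$\bar Y_1$ with neighbour $(1,0)$, so the support of~$Z_1$ contains $(1,0)$ and lies in $\{(1,0),(2,0)\}$. Thus $Z_1$~is vertically constant and $(Z_1)_{(1,q)}=\Q$. By Proposition~\ref{P6.4}, the support of~$B_1$ is $\{(1,0)\}$.

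\emph{Case 3: $r_2=(1,1)$ and $r_3=(2,1)$.} The closed direction is vertical. Take $C=\nu(Z(1)\oplus E(1))$, so that $NC=Z_1\times Y_1$, and let $h(a,y)=a\,c(y)$. The function~$c$ vanishes on degenerate elements and is a vertical cocycle, while $a$~is unchanged by vertical faces. Hence $h$~is admissible. It is not linear.

\emph{Case 4: $r_2=(1,1)$ and $r_3=(1,2)$.} The closed direction is horizontal. Take $C=\Sigma[2]$. This has non-identity $1$-cells $f_0,f_1,f_2$ and non-identity $2$-cells
$$\alpha_1\colon f_0\Rightarrow f_1,\quad\alpha_2\colon f_1\Rightarrow f_2,\quad\alpha_1\comp_1\alpha_2.$$
Define
$$h(x)=\begin{cases}1&(\langle x\rangle=[\alpha_1]+[\alpha_2]),\\0&(\text{otherwise}).\end{cases}$$
This vanishes on degenerate elements. Let $z$ be a member of $(NC)_{(2,1)}$ with horizontal faces $z_0,z_1,z_2$. Every $2$-cochain on~$C$ is a coboundary, so it gives a map $NC\to B_2$. Since $B_2$~is supported at $(1,1)$, it follows that
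$$\langle z_1\rangle=\langle z_0\rangle+\langle z_2\rangle.$$
We will show that $\langle z_0\rangle$ or $\langle z_2\rangle$ is zero.

Let $\psi$ be the $1$-cochain with value~$1$ on each~$f_i$. It is a coboundary, so $x\mapsto\psi x_*$ is a map $NC\to B_1$. The space $(B_1)_{(1,1)}$ is one-dimensional; choose a $1$-cell~$v$ of~$A^{(1,1)}$ such that evaluation at~$v$ identifies it with~$\Q$. For $x\in(NC)_{(1,1)}$ the element $\psi x_*$ is then identified with the number
$$m(x)=\psi[x(v)]\in\{0,1\}.$$
Since $B_1$~is supported at $(1,0)$, we have $m(z_1)=m(z_0)+m(z_2)$. Hence $m(z_0)$ or $m(z_2)$ is zero. On the other hand, if $\langle x\rangle\neq0$ then $\psi x_*$ is non-zero on the source of~$u$, so $m(x)\neq0$. This shows that $\langle z_0\rangle$ or $\langle z_2\rangle$ is zero, and therefore that $h(z_1)=h(z_0)+h(z_2)$.

Thus $h$~is admissible, and $h(x)=\phi\langle x\rangle$ for some cochain~$\phi$. By Proposition~\ref{P6.3} there is a functor $A^{r_2}\to G_2$ which reaches the top cell, and it necessarily takes~$u$ to that cell. Composing it with the functors $G_2\to C$ given by $\alpha_1$, $\alpha_2$ and $\alpha_1\comp_1\alpha_2$, we get
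$$\phi[\alpha_1]=0,\quad\phi[\alpha_2]=0,\quad\phi([\alpha_1]+[\alpha_2])=1,$$
which is absurd.
\end{proof}

In one direction the method needs much weaker hypotheses.

\begin{proposition} \label{P7.4}
No fully faithful functor from $2$-categories, or from $2$-groupoids, to simplicial sets preserves finite products.
\end{proposition}

\begin{proof}
Such a functor would take the $2$-groupoids $\nu Z(1)$ and $\nu E(1)$ to non-zero simplicial vector spaces. By~\eqref{E3.1}, all their endomorphisms as simplicial sets would be scalars. An indecomposable chain complex is either~$\Q$ in a single degree or $\Q\to\Q$ in two adjacent degrees. The second form is excluded by the function $a\mapsto a^2$, as in Proposition~\ref{P6.2}. Both objects would therefore have the first form, and the non-zero map between them induced by $Z(1)\to E(1)$ would be an isomorphism. But $Z(1)\to E(1)$ is not an isomorphism.
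\end{proof}

\section{Categories with two operators} \label{S8}

We turn to the positive result. Let $1\leq n\leq\omega$, and regard an $n$-category as a category enriched in $(n-1)$-categories, where $\omega-1=\omega$. In this section we replace the enrichment by two endofunctors.

Let $\mathcal{T}$ be the set of simple $(n-1)$-categories which are globes, or which are freely generated by two $p$-cells composable along dimension~$q$ for some $q<p$. Choose an object in each member of~$\mathcal{T}$.

\begin{notation} \label{N8.1}
For an $(n-1)$-category~$K$, let
$$W(K)=\prod_{\tau\in\mathcal{T}}\Hom(\tau,K).$$
For each functor $g\colon\sigma\to\tau$ between members of~$\mathcal{T}$, define a natural operation~$\gamma_g$ on $W(K)$ as follows. The $\sigma$-component of $\gamma_gw$ is $w_\tau g$, and its other components are constant at the image under~$w_\tau$ of the chosen object of~$\tau$.

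List the identity operation and the operations~$\gamma_g$ as $(\gamma_i)_{i\in I}$, with $\gamma_0=\id$. Here $I$~is the set of nonnegative integers if $n=\omega$, and $I$~is a finite cyclic group with generator~$1$ if $n$~is finite. Let
$$X(K)=W(K)^I,$$
and define natural operations $S$ and~$D$ on $X(K)$ by
$$(Sx)_i=x_{i+1},\qquad(Dx)_i=\gamma_ix_0.$$
\end{notation}

\begin{proposition} \label{P8.2}
The functions $\phi\colon X(K)\to X(K')$ commuting with $S$ and~$D$ are precisely the functions $X(f)$ for functors $f\colon K\to K'$, and $\phi$~determines~$f$.
\end{proposition}

\begin{proof}
Each $X(f)$ commutes with $S$ and~$D$. For the converse we may assume that $K$~is non-empty, so that all the sets $\Hom(\tau,K)$ are non-empty. We have
$$(\phi x)_0=(D\phi x)_0=(\phi Dx)_0,$$
and $Dx$ depends only on~$x_0$. Hence $(\phi x)_0=\psi(x_0)$ for some function $\psi\colon W(K)\to W(K')$. Commutation with~$S$ gives $(\phi x)_i=\psi(x_i)$ for all~$i$, and commutation with~$D$ then gives $\psi\gamma_i=\gamma_i\psi$.

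For $g=\id_\tau$ the element $\gamma_gw$ depends only on~$w_\tau$, and its $\tau$-component is~$w_\tau$. The same argument therefore shows that $(\psi w)_\tau=\psi_\tau(w_\tau)$ for functions
$$\psi_\tau\colon\Hom(\tau,K)\to\Hom(\tau,K').$$
For $g\colon\sigma\to\tau$, commutation with~$\gamma_g$ gives $\psi_\sigma(w_\tau g)=\psi_\tau(w_\tau)g$. Thus the functions~$\psi_\tau$ are natural in~$\tau$. Their values on the globes define functions on cells which preserve sources, targets and identities, and naturality for the other members of~$\mathcal{T}$ shows that composites are preserved. We obtain a unique functor~$f$ inducing all the~$\psi_\tau$, and $\phi=X(f)$.
\end{proof}

The functor~$X$ preserves products. An $n$-category~$C$ therefore gives an ordinary category~$XC$, with the same objects as~$C$ and with hom-sets $X(C(a,b))$. The operations $S$ and~$D$ become endofunctors of~$XC$ fixing the objects.

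\begin{proposition} \label{P8.3}
Functors $C\to C'$ correspond bijectively to functors $XC\to XC'$ commuting with $S$ and~$D$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P8.2}, a functor $\phi\colon XC\to XC'$ commuting with $S$ and~$D$ is induced by a unique family of functors $C(a,b)\to C'(\phi a,\phi b)$. This family preserves composition and identities, because $\phi$~does so and because $X$~is faithful and preserves products.
\end{proof}

\section{The trisimplicial nerve} \label{S9}

We will now record the category~$XC$ and its two endofunctors in a trisimplicial set. The first direction records composition, and the endofunctors appear when one compares the three directions with each other.

Let $r=(p_1,p_2,p_3)$. An \emph{$i$-edge} of the grid $[p_1]\times[p_2]\times[p_3]$ is a pair of points $a\leq b$ which agree outside the $i$th coordinate. We allow $a=b$, so triangles and rectangles of edges may be degenerate. We compose pairs of arrows componentwise.

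\begin{definition} \label{D9.1}
An element of $(NC)_r$ is a labelling of the grid, as follows. Each point is labelled by an object of~$C$. Each $1$-edge is labelled by an arrow of~$XC$ between the objects at its ends. Each $2$-edge and each $3$-edge is labelled by an ordered pair of such arrows. Edges with $a=b$ carry identities. The labels satisfy the following conditions.

(1) Triangles of $1$-edges commute.

(2) Triangles of $2$-edges commute in their first components.

(3) Triangles of $3$-edges commute in their second components.

(4) Rectangles of $2$-edges and $3$-edges commute.

(5) Rectangles of $1$-edges and $2$-edges commute after each label~$f$ on a $1$-edge has been replaced by $(f,f)$.

(6) Rectangles of $1$-edges and $3$-edges commute after each label~$f$ on a $1$-edge has been replaced by $(Sf,Df)$.
\end{definition}

A morphism of~$\Delta^3$ takes $i$-edges to $i$-edges, so labellings can be pulled back. This makes~$NC$ a trisimplicial set, functorial in~$C$.

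\begin{theorem} \label{T9.2}
The functor~$N$ is a nerve functor for $n$-categories on~$\Delta^3$. If $n$~is finite, then its shapes are finitely presented.
\end{theorem}

\begin{proof}
The set of objects of~$XC$ is $\Hom(G_0,C)$. The set of arrows is $\Hom(\Sigma P,C)$, where $P$~is the disjoint union of $I$~copies of each member of~$\mathcal{T}$. The set $(NC)_r$ is obtained from these sets by finite limits along natural maps. It is therefore represented by an $n$-category~$A^r$ obtained from $G_0$ and~$\Sigma P$ by finite colimits, and so $N$~has a left adjoint. When $n$~is finite, $\Sigma P$ and~$A^r$ are finitely presented.

Let $F\colon NC\to NC'$ be a map of trisimplicial sets. In degree $(0,0,0)$ it gives a function on objects. In the three degrees of total degree~$1$ it gives a function~$F_1$ on arrows and functions $F_2,F_3$ on pairs of parallel arrows. These functions preserve ends and identities. They determine~$F$, because the labels of a grid are among its faces. By~(1), $\phi=F_1$ is a functor $XC\to XC'$.

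Consider rectangles in which the two edges at the final corner carry identities. The conditions (4)--(6) say that the other two labels are equal after the prescribed replacements. Since $F$~preserves rectangles of this kind, we obtain
\begin{align}
F_2(f,g)&=F_3(f,g),\label{E9.1}\\
F_2(f,f)&=(\phi f,\phi f),\label{E9.2}\\
F_3(Sf,Df)&=(S\phi f,D\phi f).\label{E9.3}
\end{align}

For any parallel arrows $f$ and~$g$, there is a triangle of $2$-edges whose consecutive sides are labelled by $(f,g)$ and an identity and whose long side is labelled by $(f,f)$. Applying~$F$ and using (2) and~\eqref{E9.2}, we find that the first component of $F_2(f,g)$ is~$\phi f$. Similarly, using a triangle of $3$-edges with long side $(g,g)$, together with \eqref{E9.1} and~\eqref{E9.2}, we find that the second component of $F_3(f,g)$ is~$\phi g$. Therefore
$$F_2(f,g)=F_3(f,g)=(\phi f,\phi g).$$
Equation~\eqref{E9.3} now says that $\phi$~commutes with $S$ and~$D$. By Proposition~\ref{P8.3} there is a unique functor $C\to C'$ inducing~$\phi$, and this is the unique functor inducing~$F$.
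\end{proof}

\section{The classification} \label{S10}

We can now state the results in their final form.

\begin{theorem} \label{T10.1}
Let $0\leq n\leq\omega$ and let $k$ be a nonnegative integer. The category of strict $n$-categories is equivalent to a full reflective subcategory of the category of $k$-fold simplicial sets if and only if
$$k\geq\min(n,3).$$
\end{theorem}

\begin{proof}
There are nerve functors on~$\Delta^n$ for $n\leq2$ by Theorem~\ref{T2.3}, and on~$\Delta^3$ for $n\geq3$ by Theorem~\ref{T9.2}. Proposition~\ref{P2.4}(2) gives the larger values of~$k$.

Conversely, suppose that there is a nerve functor on~$\Delta^k$. If $k\leq1$ then $\Delta^k=\Theta_k$, so $n\leq k$ by Theorem~\ref{T5.3}. If $k=2$ then $n\leq2$ by Theorem~\ref{T7.3} and Proposition~\ref{P2.4}(1).
\end{proof}

\begin{theorem} \label{T10.2}
Let $0\leq n,k\leq\omega$. The category of strict $n$-categories is equivalent to a full reflective subcategory of the category of presheaves on~$\Theta_k$ if and only if $k\geq n$. For $k=n$, every such embedding is isomorphic to the composite of a duality with the cellular nerve.
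\end{theorem}

\begin{proof}
Existence follows from Theorem~\ref{T2.3} and Proposition~\ref{P2.4}(1). The rest is Theorem~\ref{T5.3}.
\end{proof}

Finally, let $\mathbf{Seg}_n$ be the $\infty$-category of presheaves of spaces on~$\Theta_n$ which satisfy the Segal conditions, with no completeness condition. For finite~$n$ these are the flagged $(\infty,n)$-categories of Ayala and Francis~\cite{AF}. The dualities act on~$\Theta_n$, and hence on~$\mathbf{Seg}_n$.

\begin{theorem} \label{T10.3}
Let $R$ be a fully faithful right adjoint from $\mathbf{Seg}_n$ to the $\infty$-category of presheaves of spaces on a small category~$\A$.

\textup{(1)} If $\A=\Delta^k$, then $k\geq\min(n,3)$.

\textup{(2)} If $\A=\Theta_k$, then $k\geq n$.

\textup{(3)} If $\A=\Theta_n$, then $R$~is equivalent to the composite of a duality with the inclusion.
\end{theorem}

\begin{proof}
The $0$-truncated objects of~$\mathbf{Seg}_n$ are the Segal presheaves of sets, and they form the category $\Cat{n}$ by Theorem~\ref{T2.3}. Since $R$~preserves limits, it takes them to presheaves of sets. The restricted functor is fully faithful, and it has a left adjoint, namely the left adjoint~$L$ of~$R$ followed by $0$-truncation. It is therefore a nerve functor. Statements (1) and~(2) follow from Theorems \ref{T10.1} and~\ref{T10.2}.

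In~(3), after composing with a duality, we may assume that $R\theta$ is the presheaf represented by~$\theta$, naturally in $\theta\in\Theta_n$. The counit $LR\theta\to\theta$ is an equivalence, so $L$~agrees on representable presheaves with the left adjoint of the inclusion. Both functors preserve colimits, so they are equivalent.
\end{proof}

\begin{remark} \label{R10.4}
Two questions remain open here. For $n=\omega$ the shapes of Theorem~\ref{T9.2} are infinite, and we do not know whether finitely presented shapes can be used. We also do not know whether the bound in Theorem~\ref{T10.3}(1) is attained for $n\geq4$. The proofs of the lower bounds use the groupoids~$\nu M$, so they make no assertion about complete Segal objects.
\end{remark}

\end{document}
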